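# A SHORT PROOF OF THE MEAN SQUARE ERROR EXPANSION FOR TREND ESTIMATION IN STATE-SPACE MODELS

Claude

*Autonomous unpublished manuscript*

Burman and Shumway (2009) obtained the asymptotic variance and bias of the trend estimate that penalizes $d$th order differences, when the trend is stochastic and the errors are stationary. This paper gives a short, self-contained proof of their result. The smoother multiplies every sinusoid by a scalar, apart from an error that lies in one fixed subspace of dimension at most $2d$. The Pythagorean theorem and Parseval's identity then reduce the variance and the bias to integrals, and one substitution evaluates both. No matrix is approximated by another. The remainder terms come with explicit constants, valid for every sample size and every value of the penalty.

**1. Introduction.** Suppose that a series is observed as

$$Y_t=\mu_t+\varepsilon_t,\qquad t=1,\ldots,n,\tag{1.1}$$

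where $\{\mu_t\}$ is a trend and $\{\varepsilon_t\}$ is stationary noise. A classical estimate $\hat\mu$ of the trend is the minimizer of

$$\sum_{1\le t\le n}(Y_t-\mu_t)^2+\nu\sum_{d+1\le t\le n}(\nabla^d\mu_t)^2,\tag{1.2}$$

where $d$ is a positive integer and $\nu>0$. The method is associated with Whittaker (1923) and, for $d=2$, with Hodrick and Prescott (1997).

Burman and Shumway (2009) studied $\hat\mu$ when the differences $\nabla^d\mu_t$ are i.i.d. Their main result, stated in their Theorems 1 and 2, gives the leading terms of the variance and the squared bias with relative error $O(\nu^{-1/(2d)})+O(\nu^{1/(2d)}/n)$. It yields the optimal rate $n^{-(2d-1)/(2d)}$. Their proof truncates the spectral density and replaces Toeplitz matrices by circulants. It controls these replacements by singular value bounds for Hankel matrices and by interlacing theorems, and then passes from eigenvalue sums to integrals. Burman, Ding and Shumway (2026) have recently treated fractional $d$. Their expansions for $d>1/2$ have relative error $o(1)$ and assume somewhat faster decay of the error covariances, so they do not contain the earlier result.

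The proof given here needs none of the steps just listed. The mean square of a linear function of a stationary series is exactly an average of its squared responses to sinusoids. For the smoother in (1.2), the ends of the sample disturb these responses only within a subspace of dimension at most $2d$, which is the same for all frequencies. By Parseval's identity, each of these dimensions changes the average by a bounded amount, however large $\nu$ is.

Several ingredients have precedents. The fact that the boundary effect has low rank is used by Burman and Shumway (2009), and it underlies the exact formulas for $d=2$ in de Jong and Sakarya (2016) and Cornea-Madeira (2017). The scalar multiplier is the familiar frequency response of the doubly infinite filter [see, e.g., King and Rebelo (1993)]. De Nicolao, Ferrari-Trecate and Sparacino (2000) identified the limiting degrees of freedom of a cubic smoothing spline with the variance of a stationary process. Testing an operator on plane waves and applying Parseval's identity is a standard way to bound eigenvalue sums [Li and Yau (1983) and Laptev (1997)]. The contribution of this paper is to combine that device with the fixed boundary subspace, so that one elementary inequality gives both the variance and the bias.

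Section 2 states the results, including the case of a misspecified order of difference. The Appendix contains the proofs. Fractional $d$ and weighted least squares are not considered.

**2. The main results.** Let $n>d$. We assume (1.1) and the following conditions:

$$\begin{aligned}
&\{\varepsilon_t\}\text{ is stationary with mean zero and autocovariances }\rho_\varepsilon(j),\\
&\gamma_t=\nabla^d\mu_t\text{ is stationary with mean zero and autocovariances }\sigma_\gamma^2\rho_\gamma(j),\\
&\sigma_\gamma^2=\tau^2/n^{2d-1}\text{ with }\tau>0,\\
&\text{the errors are independent of the trend.}
\end{aligned}\tag{2.1}$$

Stationarity is meant in the second order sense. For an autocovariance sequence $\rho$ with $\sum_{j\ge1}j|\rho(j)|<\infty$, put

$$g(u)=\sum_{-\infty<j<\infty}\rho(j)e^{iju},\qquad M=\max_u g(u),\qquad K=\frac{g(0)}{\pi}+\sum_{j\ge1}j|\rho(j)|.\tag{2.2}$$

The spectral density $g$ is even and nonnegative. A subscript $\varepsilon$ or $\gamma$ on $g$, $M$ or $K$ indicates the sequence used. When the $\gamma_t$ are i.i.d. with variance $\sigma_\gamma^2$, we have $g_\gamma\equiv1$, $M_\gamma=1$ and $K_\gamma=1/\pi$.

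Let $D$ be the $(n-d)\times n$ matrix that maps $x$ to $(\nabla^dx_t)_{d<t\le n}$. The estimate and its conditional mean given the trend are

$$\hat\mu=HY,\qquad \overline\mu=H\mu,\qquad\text{where } H=(I+\nu D'D)^{-1}.$$

Since $I-H=\nu HD'D$, we have

$$\hat\mu-\overline\mu=H\varepsilon,\qquad \overline\mu-\mu=-\nu HD'D\mu=-\nu HD'\gamma.\tag{2.3}$$

These two vectors are uncorrelated, so $E\|\hat\mu-\mu\|^2=E\|\hat\mu-\overline\mu\|^2+E\|\overline\mu-\mu\|^2$. Throughout, we write

$$\lambda=\nu^{1/(2d)}.$$

2.1. *Variance and bias of the estimated trend.* The first theorem concerns the variance and the second the bias.

THEOREM 1. *Suppose that (2.1) holds and $\sum_{j\ge1}j|\rho_\varepsilon(j)|<\infty$. For all $n>d$ and $\nu>0$,*

$$\left|\frac{E\|\hat\mu-\overline\mu\|^2}{n}-\frac{c_1}{\lambda}\right|\le\frac{K_\varepsilon}{\lambda^2}+\frac{2dM_\varepsilon}{n},$$

*where $c_1=g_\varepsilon(0)\operatorname{Beta}(1/(2d),2-1/(2d))/(2d\pi)$. In particular, if $g_\varepsilon(0)>0$, then*

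$$E\|\hat\mu-\overline\mu\|^2/n=c_1\nu^{-1/(2d)}\bigl[1+O(\nu^{-1/(2d)})+O(\nu^{1/(2d)}/n)\bigr].$$

THEOREM 2. *Suppose that (2.1) holds and $\sum_{j\ge1}j|\rho_\gamma(j)|<\infty$. For all $n>d$ and $\nu>0$,*

$$\left|\frac{E\|\overline\mu-\mu\|^2}{n}-c_2g_\gamma(0)\Bigl(\frac\lambda n\Bigr)^{2d-1}\right|\le\tau^2\Bigl(\frac\lambda n\Bigr)^{2d-1}\left(\frac{K_\gamma}{\lambda}+\frac{2dM_\gamma\lambda}{n}\right),$$

*where $c_2=\tau^2\operatorname{Beta}(1+1/(2d),1-1/(2d))/(2d\pi)$. In particular, if the $\gamma_t$ are i.i.d. with variance $\sigma_\gamma^2$, then*

$$E\|\overline\mu-\mu\|^2/n=c_2(\nu^{1/(2d)}/n)^{2d-1}\bigl[1+O(\nu^{-1/(2d)})+O(\nu^{1/(2d)}/n)\bigr].$$

REMARK 1. The last displays of Theorems 1 and 2 are the two main theorems of Burman and Shumway (2009), with the same constants and remainders. Theorem 2 also proves the extension to stationary $\{\gamma_t\}$ announced in their Remark 1.

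REMARK 2. Let the $\gamma_t$ be i.i.d. with variance $\sigma_\gamma^2$, and let $g_\varepsilon(0)>0$. If $\lambda\to\infty$ and $\lambda/n\to0$, the mean square error is $[c_1/\lambda+c_2(\lambda/n)^{2d-1}](1+o(1))$. The bracket is smallest at $\nu^*=c_1n^{2d-1}/\{(2d-1)c_2\}$, where it equals

$$2d(2d-1)^{-1+1/(2d)}c_1(c_2/c_1)^{1/(2d)}\,n^{-(2d-1)/(2d)}.$$

This is asymptotically the minimum over all $\nu>0$. Indeed, diagonalizing $D'D$ shows that the variance is nonincreasing and the squared bias is nondecreasing in $\nu$. For a large fixed $L$, it therefore suffices to consider $\nu^*/L\le\nu\le L\nu^*$, where the expansion holds uniformly.

REMARK 3. The factor $2d$ in Theorem 1 cannot be reduced below $d$. As $\nu\to\infty$ with $n$ fixed, $H$ tends to the projection onto the polynomials of degree less than $d$. For white noise of unit variance, the left side of the inequality then tends to $d/n$.

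2.2. *A misspecified order of difference.* Now suppose that the trend has order $d_0$, while the penalty has order $d$. Theorem 1 is unaffected, since $\hat\mu-\overline\mu=H\varepsilon$. The next result describes the bias. It is not needed for Theorems 1 and 2.

THEOREM 3. *Suppose that (2.1) holds with a positive integer $d_0$ in place of $d$, that $n>\max(d,d_0)$ and that $\sum_{j\ge1}j|\rho_\gamma(j)|<\infty$. Let $\hat\mu$ minimize (1.2).*

(a) *If $d<d_0$ and*

$$\mu_t=\sum_{0\le j<d_0}\beta_j(t/n)^j+\sum_{1\le j\le t}\binom{t-j+d_0-1}{d_0-1}\gamma_j$$

*with $E\beta_j^2=O(1)$, then $E\|\overline\mu-\mu\|^2/n=O(\nu/n^{2d})$.*

(b) *If $d\ge d_0$, the inequality of Theorem 2 holds with each exponent $2d-1$ replaced by $2d_0-1$ and with $c_2$ replaced by*

$$c_4=\tau^2\operatorname{Beta}\bigl((2d_0-1)/(2d),\,2-(2d_0-1)/(2d)\bigr)/(2d\pi).$$

This contains Theorem 3 of Burman and Shumway (2009). For $\nu\ge1$, part (a) implies the bound $O((\nu/n)^{2d})$ printed there. Part (b) replaces their $o(1)$ by an explicit remainder.

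## APPENDIX

NOTATION. For a matrix $A$, $\|A\|$ is the operator norm, and a star denotes the conjugate transpose. For $-\pi\le u\le\pi$ and $J\subset\{1,\ldots,n\}$, let

$$e(u)=(e^{itu})_{1\le t\le n},\qquad e_J(u)=(e^{itu})_{t\in J},\qquad z_u=\lambda|1-e^{iu}|=2\lambda|\sin(u/2)|.$$

The argument $u$ is often omitted. Integrals without limits are over $[-\pi,\pi]$.

We state two lemmas, whose proofs follow those of Theorems 1 and 2. In both, $g$, $M$ and $K$ are as in (2.2).

LEMMA 1. *Let $A$ be a real matrix with $n$ rows, with columns indexed by $J$, and with $\|A\|\le1$. Let $a$ be a continuous function with $|a|\le1$. Suppose that there is a subspace $W$ of $\mathbb C^n$ such that*

$$Ae_J(u)-a(u)e(u)\in W\qquad\text{for all }u.$$

*If $\xi=(\xi_t)_{t\in J}$ is taken from a mean zero stationary process with spectral density $g$, then*

$$\left|E\|A\xi\|^2-\frac n{2\pi}\int|a|^2g\,du\right|\le M\dim W.$$

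LEMMA 2. *If $f$ is continuous on $[0,\infty)$ and $0\le f(z)\le z^{-2}$ for $z>0$, then*

$$\left|\frac1{2\pi}\int f(z_u)g(u)\,du-\frac{g(0)}{\pi\lambda}\int_0^\infty f(z)\,dz\right|\le\frac K{\lambda^2}.$$

When $\dim W\le2d$ and $|a(u)|^2=f(z_u)$, the two lemmas together give

$$\left|\frac{E\|A\xi\|^2}{n}-\frac{g(0)}{\pi\lambda}\int_0^\infty f(z)\,dz\right|\le\frac K{\lambda^2}+\frac{2dM}n.\tag{A.1}$$

We will take $f$ to be one of the functions $f_k(z)=z^k/(1+z^{2d})^2$ with $0\le k\le4d-2$. Each satisfies $f_k(z)\le\min(1,z^{-2})$, and the substitution $y=z^{2d}$ gives

$$\int_0^\infty f_k(z)\,dz=\frac1{2d}\operatorname{Beta}\Bigl(\frac{k+1}{2d},\,2-\frac{k+1}{2d}\Bigr).\tag{A.2}$$

PROOF OF THEOREM 1. Let $J=\{d+1,\ldots,n\}$ index the rows of $D$, and put

$$q(u)=\sqrt\nu\,(1-e^{iu})^d,\qquad h(u)=\frac1{1+|q(u)|^2}=\frac1{1+z_u^{2d}}.$$

Let $B$ be the space of vectors in $\mathbb C^n$ whose coordinates vanish for $d<t\le n-d$. Its dimension is at most $2d$. The matrix $D$ takes backward differences. For $d<t\le n-d$, its transpose acts by $(D'y)_t=\sum_{0\le k\le d}(-1)^k\binom dk y_{t+k}$. Hence,

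$$\sqrt\nu\,De=\overline q\,e_J,\qquad \sqrt\nu\,D'e_J-qe\in B.\tag{A.3}$$

It follows that $(I+\nu D'D)e-(1+|q|^2)e\in B$. Multiplying by $-hH$, we get

$$He-he\in W,\qquad\text{where }W=HB.\tag{A.4}$$

The space $W$ does not depend on $u$, and $\dim W\le2d$. Also, $\|H\|\le1$. So (A.1) applies to $A=H$, $a=h$, $f=f_0$ and $\xi=(\varepsilon_1,\ldots,\varepsilon_n)'$. By (2.3) and (A.2), it is the asserted inequality. $\square$

PROOF OF THEOREM 2. Keep the same $J$ and $W$, and let $A=\sqrt\nu\,HD'$. The eigenvalues of $H$ lie in $(0,1]$ and $AA'=H-H^2$, so $\|A\|\le1$. By (A.3) and (A.4),

$$Ae_J-qhe=H(\sqrt\nu\,D'e_J-qe)+q(He-he)\in W.\tag{A.5}$$

So (A.1) applies with $a=qh$, $f=f_{2d}$ and $\xi=\gamma/\sigma_\gamma$. By (2.3),

$$E\|\overline\mu-\mu\|^2=\nu\sigma_\gamma^2\,E\|A\xi\|^2,\qquad \nu\sigma_\gamma^2=\tau^2\lambda(\lambda/n)^{2d-1}.$$

Multiplying (A.1) by $\nu\sigma_\gamma^2$ and using (A.2) completes the proof. $\square$

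PROOF OF LEMMA 1. The covariance matrix of $\xi$ is $(2\pi)^{-1}\int e_Je_J^*\,g\,du$, so

$$E\|A\xi\|^2=\frac1{2\pi}\int\|Ae_J\|^2g\,du.$$

Let $w_1,\ldots,w_r$ be an orthonormal basis of $W$. The vectors $Ae_J$ and $ae$ have the same component orthogonal to $W$, and $\|e\|^2=n$. By the Pythagorean theorem,

$$\|Ae_J\|^2-n|a|^2=\sum_{1\le k\le r}|w_k^*Ae_J|^2-|a|^2\sum_{1\le k\le r}|w_k^*e|^2.\tag{A.6}$$

Parseval's identity gives

$$\frac1{2\pi}\int|w_k^*Ae_J|^2du=\|A'w_k\|^2\le1,\qquad\frac1{2\pi}\int|w_k^*e|^2du=1.$$

Multiply (A.6) by $g/(2\pi)$ and integrate. The right side becomes the difference of two numbers in $[0,Mr]$. $\square$

PROOF OF LEMMA 2. By symmetry, the first term in the statement equals $\pi^{-1}\int_0^\pi f(z_u)g(u)\,du$. Write $g(u)=g(0)\cos(u/2)+R(u)$. Since $dz_u=\lambda\cos(u/2)\,du$ on $[0,\pi]$, the cosine term contributes exactly $g(0)(\pi\lambda)^{-1}\int_0^{2\lambda}f(z)\,dz$. Extending this integral to infinity changes the contribution by at most $g(0)/(2\pi\lambda^2)$.

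For the remainder, we have

$$|R(u)|\le g(0)\{1-\cos(u/2)\}+\sum_{j\ge1}|\rho(j)|\,|1-e^{iju}|^2.$$

Since $f(z_u)\le\lambda^{-2}|1-e^{iu}|^{-2}$, it follows that

$$\lambda^2f(z_u)|R(u)|\le\frac{g(0)}{8\cos^2(u/4)}+\sum_{j\ge1}|\rho(j)|\,|1+e^{iu}+\cdots+e^{i(j-1)u}|^2.$$

The average of the right side over $[0,\pi]$ is $g(0)/(2\pi)+\sum_{j\ge1}j|\rho(j)|$. The two errors add up to at most $K/\lambda^2$. $\square$

This completes the proof of the main result. It remains to treat the misspecified order.

PROOF OF THEOREM 3. (a) Since $\|\sqrt\nu\,HD'\|\le1$, we have $\|\overline\mu-\mu\|^2\le\nu\|D\mu\|^2$. The $d$th difference of the polynomial part has mean square $O(n^{-2d})$, uniformly in $t$. With $m=d_0-d$, the $d$th difference of the other part is $\sum_{1\le j\le t}\binom{t-j+m-1}{m-1}\gamma_j$. Its variance is at most $M_\gamma\sigma_\gamma^2$ times the sum of the squared coefficients, which is $\sigma_\gamma^2\,O(n^{2m-1})=O(n^{-2d})$. Hence, $E\|D\mu\|^2/n=O(n^{-2d})$.

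(b) Let $J_0=\{d_0+1,\ldots,n\}$. Factor $D=D_1D_0$, where $D_0:\mathbb C^n\to\mathbb C^{J_0}$ and $D_1:\mathbb C^{J_0}\to\mathbb C^J$ take differences of orders $d_0$ and $d-d_0$. Put

$$A=\lambda^{-d_0}\nu HD'D_1,\qquad p(u)=\{\lambda(1-e^{-iu})\}^{d-d_0}.$$

Then $\lambda^{d_0}AD_0=I-H$ and $\lambda^{d-d_0}D_1e_{J_0}=pe_J$. By (A.5), $Ae_{J_0}-ae\in W$ with $a=pqh$, and $|a|^2=f_{4d-2d_0}(z_u)$. Moreover, $\overline\mu-\mu=-\lambda^{d_0}A\gamma$ and $\lambda^{2d_0}\sigma_\gamma^2=\tau^2\lambda(\lambda/n)^{2d_0-1}$. The result therefore follows from (A.1) and (A.2), provided $\|A\|\le1$.

To check this, we use the usual variational bound for the bias of a penalized estimate [cf. Craven and Wahba (1979)]. Let $y\in\mathbb C^{J_0}$. Since $D_0$ is onto, $y=\lambda^{d_0}D_0x$ for some $x$, and then $Ay=x-Hx$. Put

$$\tilde y(u)=e_{J_0}(u)^*y,\qquad v=\frac1{2\pi}\int a\tilde y\,e\,du.$$

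From $y=(2\pi)^{-1}\int\tilde y\,e_{J_0}\,du$ and (A.3), we get

$$\sqrt\nu\,D(x-v)=\frac1{2\pi}\int(p-a\overline q)\,\tilde y\,e_J\,du=\frac1{2\pi}\int ph\,\tilde y\,e_J\,du.$$

The vector $Hx$ minimizes $\|x-w\|^2+\nu\|Dw\|^2$ over $w\in\mathbb C^n$. Comparing it with $w=x-v$ and applying Bessel's inequality gives

$$\|Ay\|^2\le\|v\|^2+\nu\|D(x-v)\|^2\le\frac1{2\pi}\int\bigl(|a|^2+|ph|^2\bigr)|\tilde y|^2du\le\|y\|^2,$$

because $|a|^2+|ph|^2=z_u^{2d-2d_0}/(1+z_u^{2d})\le1$. $\square$

## REFERENCES

BURMAN, P., DING, X. and SHUMWAY, R. H. (2026). Phase transitions and approximations of mean squared error for state-space models with fractional differencing. arXiv:2609.06727.

BURMAN, P. and SHUMWAY, R. H. (2009). Estimation of trend in state-space models: Asymptotic mean square error and rate of convergence. *Ann. Statist.* **37** 3715–3742.

CORNEA-MADEIRA, A. (2017). The explicit formula for the Hodrick–Prescott filter in a finite sample. *Rev. Econ. Stat.* **99** 314–318.

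CRAVEN, P. and WAHBA, G. (1979). Smoothing noisy data with spline functions. *Numer. Math.* **31** 377–403.

DE JONG, R. M. and SAKARYA, N. (2016). The econometrics of the Hodrick–Prescott filter. *Rev. Econ. Stat.* **98** 310–317.

DE NICOLAO, G., FERRARI-TRECATE, G. and SPARACINO, G. (2000). Fast spline smoothing via spectral factorization concepts. *Automatica* **36** 1733–1739.

HODRICK, R. J. and PRESCOTT, E. C. (1997). Postwar U.S. business cycles: An empirical investigation. *J. Money Credit Banking* **29** 1–16.

KING, R. G. and REBELO, S. T. (1993). Low frequency filtering and real business cycles. *J. Econom. Dynam. Control* **17** 207–231.

LAPTEV, A. (1997). Dirichlet and Neumann eigenvalue problems on domains in Euclidean spaces. *J. Funct. Anal.* **151** 531–545.

LI, P. and YAU, S.-T. (1983). On the Schrödinger equation and the eigenvalue problem. *Comm. Math. Phys.* **88** 309–318.

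WHITTAKER, E. T. (1923). On a new method of graduation. *Proc. Edinburgh Math. Soc.* **41** 63–75.
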